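\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bfemph}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A proof of the tight \(\Delta\) bound for proper pushing schemes,\\ and a linear bound in the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Give every edge of a graph the label \(1\), and let a push at a vertex raise the labels of all its edges by \(1\).
The parameter \(P^{1}(G)\) is the least \(k\) such that at most \(k\) pushes per vertex can give adjacent vertices different sums of incident labels.
Bensmail, Marcille, and Orenga~\cite{BMO} proved that \(P^{1}(G) \leq \Delta(G)^{2}\) when \(G\) has no isolated edge, and conjectured that \(P^{1}(G) \leq \Delta(G)\).
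We prove their conjecture by maximizing a quadratic potential over orientations.
The resulting scheme is found in polynomial time and uses \(|E(G)|\) pushes in total, which is also best possible.
We then show that \(P^{1}(G) \leq C\chi(G)\) for an absolute constant \(C\), so that \(P^{1}\) is bounded on bipartite graphs and on planar graphs.
\end{abstract}

\section{Introduction}

We work with finite simple graphs, and call a graph \bfemph{nice} if none of its components is \(K_{2}\).
Given a graph \(G\) and a function \(\rho: V(G) \to \mathbb{Z}\), define
\begin{equation*}
 \ell_{\rho}(uv) = 1 + \rho(u) + \rho(v), \qquad \sigma_{\rho}(v) = \sum_{w \in N_{G}(v)}\ell_{\rho}(vw)\text{.}
\end{equation*}
A nonnegative \(\rho\) is a \bfemph{proper pushing scheme} if \(\sigma_{\rho}\) takes different values at the two ends of every edge.
For nice \(G\), let \(P^{1}(G)\) and \(P^{t}(G)\) be the minima of \(\max_{v}\rho(v)\) and of \(\sum_{v}\rho(v)\), respectively, over all proper pushing schemes.

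These notions are due to Bensmail, Marcille, and Orenga~\cite{BMO}.
They proposed them as a variant of the 1-2-3 problem of Karo\'{n}ski, {\L}uczak, and Thomason~\cite{KLT04} in which the edge labels cannot be chosen independently.
They showed that every nice graph satisfies
\begin{equation}\label{eq:old}
 P^{1}(G) \leq \Delta(G)^{2}\text{,}
\end{equation}
and conjectured that \(\Delta(G)^{2}\) can be replaced by \(\Delta(G)\).
Rautenbach, Schwartze, and Werner~\cite{RSW25} confirmed the conjecture for cubic graphs and for regular bipartite graphs.
They also proved that \(P^{t}(G) \leq (2\Delta(G)^{2} + \Delta(G))|V(G)|/6\).
To our knowledge, these are the best general bounds on record.

A.~Koutsoutis and J.~Koutsoutis~\cite{KK26} recently reduced a quadratic bound to a linear one for a different parameter, the additive chromatic number.
Their idea is to use the outdegrees of an orientation as labels, and to choose the orientation that is extremal for a quadratic potential.
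We use this idea to prove the conjecture.
In place of \eqref{eq:old}, every nice graph satisfies
\begin{equation}\label{eq:degree}
 P^{1}(G) \leq \Delta(G) \qquad\text{and}\qquad P^{t}(G) \leq |E(G)|\text{,}
\end{equation}
and one scheme meeting both bounds can be computed in polynomial time.
We then remove the dependence on the degrees altogether: there is an absolute constant \(C\) such that every nice graph satisfies
\begin{equation}\label{eq:chromatic}
 P^{1}(G) \leq C\chi(G)\text{.}
\end{equation}
In \(K_{n}\) with \(n \geq 3\) we have \(\sigma_{\rho}(u) - \sigma_{\rho}(v) = (n-2)(\rho(u) - \rho(v))\), so a proper pushing scheme must be injective.
Thus both bounds in \eqref{eq:degree} are attained, and \eqref{eq:chromatic} is optimal apart from the value of \(C\).

Two recent papers~\cite{Sax26,WPC26} settle the list 1-2-3 conjecture through Hall-type conditions for products of linear forms.
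Such conditions may well offer a second, nonconstructive route to \eqref{eq:degree}.
They do not yield \eqref{eq:chromatic} directly, because a product of one form per edge has degree \(|E(G)|\), so each of its monomials has an exponent of at least \(|E(G)|/|V(G)|\).

\section{Proof of the degree bound}

The argument follows~\cite{KK26}, with the sum of the squared edge labels as the potential.
Both arguments are instances of Bang's lemma~\cite{Ban51}, from which we also take the linear term below.
Deng~\cite[Section~3]{Den26} applies Bang's idea to the same quadratic form, maximizing over permutations, in his work on irregularity strength.

We state the result with a subgraph and a forbidden difference on each of its edges, since Section~\ref{sec:chromatic} needs both.
Degrees \(d(v)\) and sums \(\sigma_{\rho}(v)\) always refer to \(G\).

\begin{theorem}\label{thm:degree}
Let \(H\) be a spanning subgraph of a nice graph \(G\), and let \(a: V(G) \to \mathbb{Z}\).
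For each edge \(uv\) of \(H\), fix real numbers \(c(u,v) = -c(v,u)\).
Then \(H\) has an orientation \(D\) such that \(\rho = a + d_{D}^{+}\) satisfies
\begin{equation*}
 \sigma_{\rho}(u) - \sigma_{\rho}(v) \neq c(u,v), \qquad uv \in E(H)\text{.}
\end{equation*}
Consequently \(P^{1}(G) \leq \Delta(G)\) and \(P^{t}(G) \leq |E(G)|\).
\end{theorem}
\begin{proof}
To each orientation \(D\) of \(H\) associate
\begin{equation*}
 \rho_{D} = a + d_{D}^{+}, \qquad \Phi(D) = \sum_{e \in E(G)}\ell_{\rho_{D}}(e)^{2} - \sum_{(x,y) \in D}c(x,y)\text{.}
\end{equation*}
Let \(D'\) arise from \(D\) by reversing an arc \((u,v)\), and abbreviate \(\ell = \ell_{\rho_{D}}\) and \(\sigma = \sigma_{\rho_{D}}\).
The reversal moves one push from \(u\) to \(v\).
Hence the label of \(uv\) is unchanged, the other labels at \(u\) fall by \(1\), and the other labels at \(v\) rise by \(1\).
The corresponding changes in the sum of squares are
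\begin{align}
 \sum_{w \in N_{G}(u) \setminus \{v\}}\left((\ell(uw) - 1)^{2} - \ell(uw)^{2}\right) &= -2\left(\sigma(u) - \ell(uv)\right) + d(u) - 1\text{,} \label{eq:u} \\
 \sum_{w \in N_{G}(v) \setminus \{u\}}\left((\ell(vw) + 1)^{2} - \ell(vw)^{2}\right) &= 2\left(\sigma(v) - \ell(uv)\right) + d(v) - 1\text{.} \label{eq:v}
\end{align}
The linear term contributes a further \(2c(u,v)\).
Adding this to \eqref{eq:u} and \eqref{eq:v}, we obtain
\begin{equation}\label{eq:flip}
 \Phi(D') - \Phi(D) = 2\left(c(u,v) - \sigma(u) + \sigma(v)\right) + d(u) + d(v) - 2\text{.}
\end{equation}
Since \(G\) is nice, \(d(u) + d(v) \geq 3\).
So if \(D\) maximizes \(\Phi\), then \(\sigma(u) - \sigma(v) > c(u,v)\) for all arcs \((u,v)\) of \(D\), which proves the first assertion.

For the second, take \(H = G\), \(a = 0\), and \(c = 0\).
Then \(0 \leq \rho(v) \leq d(v)\) for all \(v\), and \(\sum_{v}\rho(v) = |E(G)|\).
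\end{proof}

A global maximum is not needed, so the proof is also an algorithm.

\begin{corollary}
Orient a nice graph \(G\) arbitrarily and push each vertex as many times as its outdegree.
While some arc has the same sum at both ends, reverse it and update the pushes.
A proper pushing scheme satisfying both bounds in \eqref{eq:degree} is reached within
\begin{equation*}
 4|E(G)|\left(\Delta(G)^{2} - 1\right)
\end{equation*}
steps.
\end{corollary}
\begin{proof}
Take \(H = G\), \(a = 0\), and \(c = 0\).
By \eqref{eq:flip}, every step raises \(\Phi\) by at least \(1\).
An edge counts toward the outdegree of exactly one of its ends, so its label always lies between \(2\) and \(2\Delta(G)\).
Therefore \(\Phi\) stays between \(4|E(G)|\) and \(4|E(G)|\Delta(G)^{2}\).
\end{proof}

\section{Proof of the chromatic bound}\label{sec:chromatic}

We first separate adjacent vertices of large degree by a wide margin, one digit of their colors at a time.
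Theorem~\ref{thm:degree} then handles the vertices of small degree without closing these margins.

For \(x: V(G) \to \mathbb{R}\), define
\begin{equation*}
 Mx(v) = d(v)x(v) + \sum_{w \in N_{G}(v)}x(w)\text{.}
\end{equation*}
The map \(M\) is linear, \(\sigma_{\rho} = M(\rho + \tfrac{1}{2})\), and \(|Mx(v)| \leq 2d(v)\max_{w}|x(w)|\).
We use three standard results.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoe63}.
A sum of at most \(k\) independent mean-zero random variables with values in \([-1,1]\) exceeds \(y > 0\) in absolute value with probability at most \(2\exp(-y^{2}/(2k))\).
\item \emph{The local lemma}~\cite[Chapter~5]{AS16}.
Suppose each of finitely many events has probability at most \(P\) and is mutually independent of all but at most \(R - 1\) of the others.
If \(ePR \leq 1\), then with positive probability none of them occurs.
\item \emph{The Beck--Fiala theorem}~\cite{BF81}.
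Suppose each element of a finite set \(L\) lies in at most \(q\) members of a family of subsets of \(L\).
For every \(z \in [0,1]^{L}\) there is \(\varepsilon \in \{0,1\}^{L}\) with \(\left|\sum_{v \in S}(z_{v} - \varepsilon_{v})\right| \leq q\) for every member \(S\).
\end{itemize}

We begin with the small degrees.
The bound on \(M\zeta\) in the next lemma holds even at vertices of arbitrarily large degree.

\begin{lemma}\label{lem:small}
Let \(G\) be nice, let \(q\) be a positive integer, and let \(a: V(G) \to \mathbb{Z}\).
There is \(\zeta: V(G) \to \mathbb{Z}\) with
\begin{equation*}
 |\zeta(v)| \leq 5q^{2}, \qquad |M\zeta(v)| \leq 10q^{3}, \qquad v \in V(G)\text{,}
\end{equation*}
such that \(\sigma_{a+\zeta}(u) \neq \sigma_{a+\zeta}(v)\) for every edge \(uv\) with \(d(u), d(v) \leq q\).
\end{lemma}
\begin{proof}
Let \(L = \{v : d(v) \leq q\}\), let \(H\) be the spanning subgraph formed by the edges inside \(L\), and let \(p = 5q^{2}\).
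For any orientation \(D\) of \(H\) and any \(v \in L\), we have \(0 \leq Md_{D}^{+}(v) \leq 2q^{2}\).
So for \(uv \in E(H)\) and \(\rho = a + d_{D}^{+}\), the difference \(\sigma_{\rho}(u) - \sigma_{\rho}(v)\) lies within \(2q^{2}\) of \(\sigma_{a}(u) - \sigma_{a}(v)\).
At most one multiple of \(p\) lies in this range.
Let \(c(u,v)\) be that multiple, or \(0\) if there is none; then \(c(u,v) = -c(v,u)\).
Theorem~\ref{thm:degree} provides an orientation \(D\) for which
\begin{equation}\label{eq:mod}
 \sigma_{\rho}(u) \not\equiv \sigma_{\rho}(v) \pmod{p}, \qquad uv \in E(H)\text{.}
\end{equation}

Each vertex of \(L\) lies in at most \(q\) of the sets \(N_{G}(u) \cap L\), \(u \in V(G)\).
Apply the Beck--Fiala theorem to these sets with \(z_{v} = d_{D}^{+}(v)/p\).
Put \(\zeta(v) = d_{D}^{+}(v) - p\varepsilon_{v}\) on \(L\) and \(\zeta(v) = 0\) elsewhere.
Since \(a + \zeta \equiv \rho \pmod{p}\), the function \(a + \zeta\) also satisfies \eqref{eq:mod}.
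Moreover, every vertex \(u\) has \(|\zeta(u)| \leq p\), \(d(u)|\zeta(u)| \leq pq\), and \(\left|\sum_{w \in N_{G}(u)}\zeta(w)\right| \leq pq\).
Thus \(|M\zeta(u)| \leq 2pq = 10q^{3}\).
\end{proof}

A vertex of large degree can steer its own sum toward a target, provided that the moves of its neighbors nearly cancel.

\begin{lemma}\label{lem:target}
There is an absolute constant \(t_{*}\) with the following property.
Let \(t \geq t_{*}\) be an integer, let \(s > 0\), and let \(U = \{v : d(v) \geq t\}\).
For each \(v \in U\), let \(T_{v} \subseteq \mathbb{R}\) meet every closed interval of length \(sd(v)\) contained in \([-2sd(v), 2sd(v)]\).
Then there are \(\xi: V(G) \to [-s,s]\) and \(\tau_{v} \in T_{v}\) such that
\begin{equation*}
 |M\xi(v) - \tau_{v}| \leq 4t^{-2/5}sd(v), \qquad v \in U\text{.}
\end{equation*}
\end{lemma}
\begin{proof}
By scaling, assume \(s = 1\).
For \(j \geq 0\), let \(t_{j} = 2^{j}t\) and \(U_{j} = \{v : t_{j} \leq d(v) < 2t_{j}\}\).
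Set \(\xi = 0\) outside \(U\).
We define \(\xi\) on the classes \(U_{j}\) in decreasing order of \(j\).

Suppose \(\xi\) has been fixed on all \(U_{k}\) with \(k > j\).
For \(v \in U_{j}\), let \(y_{v}\) be the sum of \(\xi\) over the neighbors of \(v\) in those classes.
As \(|y_{v}| \leq d(v)\), there are \(\alpha_{v} \in [-1,0]\) and \(\beta_{v} \in [0,1]\) such that \(y_{v} + d(v)\alpha_{v}\) and \(y_{v} + d(v)\beta_{v}\) both belong to \(T_{v}\).
Choose the values \(\xi(v) \in \{\alpha_{v}, \beta_{v}\}\) independently at random, each with mean zero, and put \(\tau_{v} = y_{v} + d(v)\xi(v)\).

For every vertex \(u\), write \(n_{j}(u) = |N_{G}(u) \cap U_{j}|\) and split \(N_{G}(u) \cap U_{j}\) into at most \(n_{j}(u)/t_{j} + 1\) blocks of size at most \(t_{j}\).
Call a block bad if the sum of \(\xi\) over it exceeds \(t_{j}^{3/5}\) in absolute value.
By Hoeffding's inequality, a block is bad with probability at most \(2\exp(-t_{j}^{1/5}/2)\).
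A vertex of \(U_{j}\) lies in fewer than \(2t_{j}\) blocks, so each block meets at most \(2t_{j}^{2}\) blocks, itself included.
If \(t_{*}\) is large enough, then \(4et_{j}^{2}\exp(-t_{j}^{1/5}/2) \leq 1\) for all \(j\).
By the local lemma, we can fix \(\xi\) on \(U_{j}\) so that no block is bad.

Once all classes have been treated, consider \(u \in U_{k}\).
The difference \(M\xi(u) - \tau_{u}\) is the sum of \(\xi\) over the neighbors of \(u\) in \(U_{0} \cup \cdots \cup U_{k}\).
Using \(\sum_{i \geq 0}2^{-3i/5} < 3\) and \(t \leq t_{k} \leq d(u)\), we get
\begin{equation*}
 |M\xi(u) - \tau_{u}| \leq \sum_{j=0}^{k}\left(\frac{n_{j}(u)}{t_{j}} + 1\right)t_{j}^{3/5} \leq t^{-2/5}d(u) + 3t_{k}^{3/5} \leq 4t^{-2/5}d(u)\text{.} \qedhere
\end{equation*}
\end{proof}

Giving each color class its own residue is a familiar device in edge weighting~\cite{KLT04}.
We use it on a logarithmic scale, so that one system of targets serves all degrees.

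\begin{lemma}\label{lem:digit}
Let \(b\) be an integer with \(b \geq b_{*} := \max\{\lceil t_{*} \rceil, 320^{5}\}\), and let \(0 < s \leq K/10\).
Given \(x: V(G) \to [K, 2K]\) and \(\varphi: V(G) \to \{0, \ldots, b-1\}\), there is \(x': V(G) \to \mathbb{R}\) with \(|x' - x| \leq s\) everywhere such that
\begin{equation*}
 |Mx'(u) - Mx'(v)| \geq \frac{s}{40b}\max\{d(u), d(v)\}
\end{equation*}
whenever \(d(u), d(v) \geq b^{3}\) and \(\varphi(u) \neq \varphi(v)\).
\end{lemma}
\begin{proof}
Let \(\theta = s/(10K) \leq 1/100\).
For each \(v\) with \(d(v) \geq b^{3}\), define
\begin{equation*}
 \Gamma_{v} = \left\{\exp\left(\theta\left(k + \varphi(v)/b\right)\right) : k \in \mathbb{Z}\right\}, \qquad T_{v} = \Gamma_{v} - Mx(v)\text{.}
\end{equation*}
We have \(2Kd(v) \leq Mx(v) \leq 4Kd(v)\), so any \(z\) within \(2sd(v)\) of \(Mx(v)\) satisfies \(0 < z \leq 5Kd(v)\).
The interval \([z, e^{\theta}z]\) meets \(\Gamma_{v}\) and has length at most \(2\theta z \leq sd(v)\).
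Hence Lemma~\ref{lem:target} applies with \(t = b^{3}\).
Setting \(x' = x + \xi\), we obtain \(\gamma_{v} \in \Gamma_{v}\) with
\begin{equation}\label{eq:near}
 |Mx'(v) - \gamma_{v}| \leq 4b^{-6/5}sd(v) \leq \frac{sd(v)}{80b}\text{.}
\end{equation}
Since \(Mx'(v) \geq 2(K - s)d(v)\), this implies \(\gamma_{v} \geq Kd(v)\).

If \(\varphi(u) \neq \varphi(v)\), then \(\log\gamma_{u} - \log\gamma_{v}\) is a nonzero multiple of \(\theta/b\).
Therefore
\begin{equation*}
 |\gamma_{u} - \gamma_{v}| \geq \left(1 - e^{-\theta/b}\right)\max\{\gamma_{u}, \gamma_{v}\} \geq \frac{\theta K}{2b}\max\{d(u), d(v)\} = \frac{s}{20b}\max\{d(u), d(v)\}\text{.}
\end{equation*}
Subtracting the two errors allowed by \eqref{eq:near} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:chromatic}
There is an absolute constant \(C\) such that \(P^{1}(G) \leq C\chi(G)\) for every nice graph \(G\).
\end{theorem}
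\begin{proof}
Write \(\chi = \chi(G)\), and take a proper coloring \(\kappa: V(G) \to \{0, \ldots, \chi - 1\}\) whose sum is as small as possible.
Each vertex \(v\) has a neighbor of every color below \(\kappa(v)\), so \(\kappa(v) \leq d(v)\).
Let \(b = \max\{b_{*}, \lceil \chi^{1/11} \rceil\}\) and expand the colors in base \(b\):
\begin{equation*}
 \kappa(v) = \sum_{i=1}^{11}\varphi_{i}(v)b^{i-1}, \qquad \varphi_{i}(v) \in \{0, \ldots, b-1\}\text{.}
\end{equation*}
Put \(s_{i} = (1000b)^{12-i}\) for \(1 \leq i \leq 12\), and put \(K = 10s_{1}\).

Let \(x_{0}\) be the constant function \(3K/2\).
For \(i = 1, \ldots, 11\), obtain \(x_{i}\) by applying Lemma~\ref{lem:digit} to \(x_{i-1}\) with \(s = s_{i}\) and \(\varphi = \varphi_{i}\).
Then choose \(a: V(G) \to \mathbb{Z}\) so that \(x_{12} := a + \tfrac{1}{2}\) is within \(s_{12} = 1\) of \(x_{11}\) everywhere.
Summing a geometric series gives
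\begin{equation}\label{eq:drift}
 |x_{j} - x_{i}| \leq 2s_{i+1}, \qquad 0 \leq i < j \leq 12\text{.}
\end{equation}
In particular, every \(x_{j}\) is within \(K/5\) of \(x_{0}\).
It therefore takes values in \([K, 2K]\), as each application of the lemma requires.
Note that \(\sigma_{a} = Mx_{12}\).

We claim that every edge \(uv\) with \(d(u) \leq d(v)\) and \(d(v) > 3b^{3}\) satisfies
\begin{equation}\label{eq:margin}
 |\sigma_{a}(u) - \sigma_{a}(v)| \geq 17b^{10}\text{.}
\end{equation}
If \(d(u) < b^{3}\), then
\begin{equation*}
 \sigma_{a}(v) - \sigma_{a}(u) \geq 2Kd(v) - 4Kd(u) \geq 2Kb^{3} \geq 17b^{10}\text{.}
\end{equation*}
If \(d(u) \geq b^{3}\), choose \(i\) with \(\varphi_{i}(u) \neq \varphi_{i}(v)\).
One of these two digits is nonzero, so \(d(v) \geq \max\{\kappa(u), \kappa(v)\} \geq b^{i-1}\).
Lemma~\ref{lem:digit} gives
\begin{equation*}
 |Mx_{i}(u) - Mx_{i}(v)| \geq \frac{s_{i}}{40b}d(v) = 25s_{i+1}d(v)\text{.}
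\end{equation*}
By \eqref{eq:drift}, passing from \(x_{i}\) to \(x_{12}\) moves each of these two values by at most \(4s_{i+1}d(v)\).
The remaining gap is at least \(17s_{i+1}d(v) \geq 17b^{11-i}b^{i-1}\), which proves \eqref{eq:margin}.

Finally, apply Lemma~\ref{lem:small} to \(a\) with \(q = 3b^{3}\), and let \(\rho = a + \zeta\).
By that lemma, \(\sigma_{\rho}\) distinguishes the ends of an edge whenever both have degree at most \(q\).
On every other edge, \(\zeta\) changes the difference in \eqref{eq:margin} by at most \(20q^{3} = 540b^{9} < 17b^{10}\), so the ends remain distinguished.
Since \(|\zeta| \leq 45b^{6}\) and \(a + \tfrac{1}{2}\) takes values in \([K, 2K]\), we have \(0 \leq \rho \leq 3K\).
Thus \(\rho\) is a proper pushing scheme.
As \(b \leq 2b_{*}\chi^{1/11}\),
\begin{equation*}
 P^{1}(G) \leq 3K = 30(1000b)^{11} \leq 30(2000b_{*})^{11}\chi\text{.} \qedhere
\end{equation*}
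\end{proof}

The constant is enormous, and we have made no attempt to optimize it.

\section{Tool and computational resource disclosure}

The proofs and the text were produced by Claude, an AI system.
No step relies on a computer calculation, and the paper has not been reviewed by a human referee.

\end{document}
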